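\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Nonlinear Time-Reversal of Classical Waves onto Many Identical Targets: Protocol and Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a one-port time-reversal mirror attached to an unknown, lossy, reciprocal enclosure containing $K$ passive harmonic-generating elements. The elements may be identical, and all of their echoes arrive superposed at the one port. Here we prove, for a random-coupling model of the enclosure, that the second-order response determines the sona of every individual element with probability one, for every $K$. The threshold for separating the sonas is ten frequencies per element. A pump band and a second-harmonic band with $10K-4$ or fewer frequencies in total leave a continuum of solutions, $10K-3$ suitably placed frequencies leave finitely many, and $10K+7$ leave one, up to explicit symmetries. For elements with an odd characteristic, the sonas follow from linear algebra alone. The recovered sonas allow optimal reconstruction on any chosen element, and simultaneous communication with all of them, without crosstalk, at a total symbol rate equal to the bandwidth. The results are theoretical and apply to small signals.
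\end{abstract}

\maketitle

\section{Introduction}

A pulse launched inside a reverberant enclosure reaches a distant antenna as a long, irregular waveform, called a \textit{sona}. If the sona is played backward through that antenna, reciprocity brings its frequency components into phase at the original source. One antenna can therefore act as a time-reversal mirror~\cite{draeger}. Frazier \textit{et al.} showed that the source need not transmit anything of its own. A nonlinear element marks the waves it scatters with new frequencies, and reversing that part of the sona produces a reconstruction at the element. They did this first with a driven diode~\cite{prl} and then with a passive frequency doubler, to which they also sent data by overlapping sonas~\cite{source}. The method was later extended to a partly open environment~\cite{hong}.

The exclusivity of this reconstruction depends on there being only one nonlinear element. With several, the harmonic sona is a sum over all of them. Roman, Gogna and Anlage obtained selective targeting between two diodes in simulations, with a power ratio of $10.1:1$, by giving the diodes different degrees of nonlinearity~\cite{roman}. Other approaches use many spatial channels. Decomposition of the time-reversal operator~\cite{prada} and its harmonic versions~\cite{barbieri,faia} need at least as many transducers as targets. Optical methods use a wavefront shaper~\cite{katz,moon}. Go\"icoechea \textit{et al.} achieved optimal focusing on a single nonlinear target with an antenna array~\cite{goico}. Related multiport methods focus on a target that changes its state~\cite{sol,shaibe}. Nonlinearity is also known to increase the number of directions that a radar array can identify, when the propagation is known~\cite{shulkind}.

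Similar inverse problems occur in other fields. The harmonic response of several elements has the form of a parallel Wiener--Hammerstein system, for which numerical tensor methods have been developed~\cite{dreesen,usevich}. It also resembles the mixed bispectrum of heterogeneous multireference alignment. There, parameter counting and computer checks suggest that the number of separable signals grows linearly with their length~\cite{boumal,bandeira}. We know of no earlier proof that one port can separate arbitrarily many identical elements in an unknown medium.

Here we give such a proof, with a sharp bound on the number of frequencies needed. The reason separation is possible is that $n$ pump tones produce of order $n^2$ mixing products, while each element adds only of order $n$ unknowns. The main work is to show that these products are independent equations. We also give an explicit inversion for odd nonlinearities, and use the separated sonas to extend the single link of Ref.~\cite{source} to $K$ simultaneous links without interference.

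\section{Protocol}

An enclosure has one port and contains $K$ lumped, memoryless elements. The number $K$ is known. The enclosure, the positions of the elements and their characteristics are not. Element $k$ draws a current
\begin{equation}\label{eq:iv}
I_k=Y_kV_k+\chi_kV_k^2+\kappa_kV_k^3+\cdots .
\end{equation}
Let $g_k(\omega)$ be the small-signal voltage at element $k$ per unit drive current at the port, with all elements in place. This is the spectrum of the sona that an impulse at element $k$ would produce, and it is what the mirror needs to know. ``With probability one'' refers to the ensemble of enclosures defined in Sec.~\ref{sec:linear}. All proofs are in Sec.~\ref{sec:model}.

In the time-forward step, the port sends weak tones, one or two at a time, from a comb $\omega_j=\omega_0+j\Delta<2\omega_0$ with $0\le j<n$. It records the response on $m$ consecutive harmonic lines $\Omega_s=2\omega_0+s\Delta$, chosen within $0\le s\le 2n-2$. The total number of frequencies is $N=n+m$. Write $a_k(j)=g_k(\omega_j)$ and $b_k(s)=\chi_kg_k(\Omega_s)$. Up to a known factor, the sum-frequency amplitude produced by tones $i$ and $j$ is
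\begin{equation}\label{eq:B}
B(i,j)=\sum_{k=1}^{K}a_k(i)\,a_k(j)\,b_k(i+j).
\end{equation}
These data do not change if the elements are relabeled, or if
\begin{equation}\label{eq:gauge}
a_k(j)\to\lambda_kz_k^{\,j}a_k(j),\qquad
b_k(s)\to\lambda_k^{-2}z_k^{-s}b_k(s)
\end{equation}
with nonzero complex $\lambda_k$ and $z_k$. We call solutions related in these ways \textit{equivalent}. The phase of $z_k$ is a delay, and its modulus is an exponential tilt of the spectrum.

\begin{theorem}\label{th:main}
Let $K\ge2$, $n\ge2$, and $\chi_k\ne0$ for all $k$. Regard Eq.~\eqref{eq:B} as a system for arbitrary complex arrays $a_k,b_k$. With probability one:

(a) If $N\le10K-4$, there is a continuum of inequivalent solutions, however the two bands are chosen.

(b) If $n=6K-3$ and $4K-4\le s\le8K-5$, so that $N=10K-3$, there are finitely many inequivalent solutions.

(c) If $n=6K+3$ and $4K\le s\le8K+3$, so that $N=10K+7$, every solution is equivalent to the true one.

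(d) In case (c), suppose that the tone pairs $(\omega_i,\Omega_{8K+3-i})$, $0\le i\le4K+3$, are also sent, and that their common sum frequency is recorded. Then only $z_k=\pm1$ remains possible.
\end{theorem}

Thus $10K+8$ frequencies determine, for each element, a spectrum
\begin{equation}\label{eq:ghat}
\hat g_k(s)=\mu_k(\pm1)^s g_k(\Omega_s),\qquad \mu_k\ne0 .
\end{equation}
This is the exact sona, apart from a constant factor and a shift $\tau_k\in\{0,T/2\}$, where $T=2\pi/\Delta$. The band can then be widened by solving linear equations, with one more pump tone and $2K$ more measurements for each added harmonic line.

Parts (c) and (d) also hold for $K=1$. Even there they add to Ref.~\cite{source}, where the harmonic sona carries the reverberation of the pump as well, and a short reconstruction is attributed to the dominance of the first pulse to reach the diode. No such dominance is needed here.

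For elements with an odd characteristic, such as antiparallel diode pairs, the leading nonlinear response lies in the pump band. The product at $\omega_i+\omega_j-\omega_p$ gives
\begin{equation}\label{eq:H}
H(i,j,p)=\sum_{k=1}^K\kappa_k\,a_k(i)\,a_k(j)\,a_k^*(p)\,a_k(i+j-p).
\end{equation}

\begin{theorem}\label{th:cubic}
Let $\chi_k=0$ and $\kappa_k\neq0$ for all $k$, and let $n\ge K(3K-1)$. With probability one, $K(2n-1)$ values of $H$ determine every $a_k(j)$, up to relabeling and a factor $\mu_k(\pm1)^j$. The inversion requires one null-space computation and two $K\times K$ eigenvalue problems.
\end{theorem}

In the time-reversed step the elements stay in place, and the port sends weak amplitudes $w_s$ on lines where the sonas are known. To first order, the voltage envelope at element $k$ is
\begin{equation}\label{eq:env}
A_k(t)=\sum_s g_k(\Omega_s)\,w_s\,e^{\ii s\Delta t}.
\end{equation}
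(For odd elements, the pump band is used instead.)

\begin{theorem}\label{th:link}
Suppose the spectra \eqref{eq:ghat} are known on $KQ$ consecutive lines.

(a) Among all drives on these lines with a given $\sum_s|w_s|^2$, the reversed sona $w_s\propto\hat g_k^*(s)$ gives the largest peak of $|A_k|$.

(b) With probability one, for any complex symbols $d_{kq}$ the mirror can compute a drive such that
\begin{equation}\label{eq:link}
\mu_kA_k(\tau_k+qT/Q)=d_{kq},\qquad 1\le k\le K,\quad 0\le q<Q .
\end{equation}
No more than $KQ$ samples per period can be prescribed freely with these lines.
\end{theorem}

Each element therefore samples its own message with a fixed gain, free of interference from its other symbols and from the other messages. An element that is sent nothing reads zero at every sampling instant. The total symbol rate $KQ/T$ equals the occupied bandwidth. Part (b) is the standard inverse filter~\cite{tanter}. What is new is that the filter can be found from one port, with no transmission, switching or feedback by the receivers.

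\section{A model for nonlinear time-reversal with many elements}\label{sec:model}

\subsection{Linear Model}\label{sec:linear}

Let terminal $0$ be the port and terminals $1,\dots,K$ the elements. We describe the enclosure by a modal impedance matrix,
\begin{equation}\label{eq:Z}
Z_{kl}(\omega)=\sum_{p=1}^{M}\frac{\ii\omega\,\phi_{kp}\phi_{lp}}{\nu_p^2-\omega^2+\ii\gamma\omega},
\end{equation}
with distinct mode frequencies $\nu_p>0$ and a loss rate $\gamma>0$. The real couplings $\phi_{kp}$ may have any joint probability density. Gaussian couplings, as in the random coupling model of wave-chaotic cavities~\cite{rcm}, are one example. The number of modes $M$ is at least twice the total number of frequencies used.

The port is fed by a line of admittance $Y_0>0$, so an incoming voltage wave $V_+$ acts as a current source $J=2Y_0V_+$. With $Y=\mathrm{diag}(Y_0,\dots,Y_K)$ and $Y_k\ge0$, the loaded response is
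\begin{equation}
G=(1+ZY)^{-1}Z=G^{\mathsf T},\qquad g_k=G_{k0}=G_{0k}.
\end{equation}
The inverse exists. Indeed $\mathrm{Re}\,Z$ is positive semidefinite, so $x=-ZYx$ implies $x^\dagger Yx=-\mathrm{Re}[(Yx)^\dagger Z(Yx)]\le0$, and hence $Yx=0$ and $x=0$. The matrix $G$ includes all linear multiple scattering among the elements.

\begin{lemma}\label{lem:density}
The values of $g_1,\dots,g_K$ at any $N'\le M/2$ distinct positive frequencies have a joint density on $\mathbb C^{KN'}$.
\end{lemma}

\begin{proof}
The map from the couplings to these values is real analytic. Consider the point with $\phi_{0p}=1$ and $\phi_{kp}=0$ for $k\ge1$. To first order in the element couplings,
\[
g_k(\omega)=\frac{\ii\omega}{1+Y_0Z_{00}(\omega)}\sum_p\frac{\phi_{kp}}{\nu_p^2-\zeta},
\qquad \zeta=\omega^2-\ii\gamma\omega .
\]
The $N'$ values of $\zeta$ and their conjugates are $2N'$ distinct nonreal numbers. The Cauchy matrix $[1/(\nu_p^2-\zeta)]$ on these nodes has rank $2N'$, so real couplings can produce any $N'$ complex values. The differential is therefore onto at this point. By analyticity it is onto outside a null set, and it follows that preimages of null sets are null.
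\end{proof}

In particular, any nonzero polynomial in the sona values and their conjugates is nonzero with probability one. It is enough to prove the theorems for generic arrays.

\subsection{Diode Model}

We take each characteristic \eqref{eq:iv} to be analytic near $V_k=0$. For the ideal diode $I=I_s(e^{V/V_T}-1)$, the coefficients are $Y_k=I_s/V_T$, $\chi_k=I_s/(2V_T^2)$ and $\kappa_k=I_s/(6V_T^3)$. Treating the nonlinear currents as sources gives
\begin{equation}\label{eq:circuit}
V_l=G_{l0}J-\sum_{k=1}^K G_{lk}\left(\chi_kV_k^2+\kappa_kV_k^3+\cdots\right),
\end{equation}
where $G$ acts on each frequency component.

Let $J=\epsilon\sum_j(J_je^{\ii\omega_jt}+\text{c.c.})$. Absolutely convergent trigonometric sums form a Banach algebra. The operator $G$ is bounded on it, because $G(\omega)$ is continuous and vanishes at infinity. By the analytic implicit function theorem, Eq.~\eqref{eq:circuit} has a unique small solution, given by a convergent series in $\epsilon$.

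At first order, $V_k$ has amplitude $\epsilon a_k(j)J_j$ at $\omega_j$. Substituting once, the coefficient of $\epsilon^2J_iJ_j$ in $V_0$ is $-(2-\delta_{ij})B(i,j)$. This proves Eq.~\eqref{eq:B}. In the same way, the tone pairs of Theorem~\ref{th:main}(d) measure
\begin{equation}\label{eq:C}
C(i)=\sum_k a_k(i)\,b_k(8K+3-i)\,e_k,\qquad e_k=g_k\big(3\omega_0+(8K+3)\Delta\big).
\end{equation}
If all $\chi_k$ vanish, the coefficient of $\epsilon^3J_iJ_jJ_p^*$ is $-3(2-\delta_{ij})H(i,j,p)$, which proves Eq.~\eqref{eq:H}. Otherwise there are additional third-order terms proportional to $\chi_k\chi_lG_{kl}$. For ideal diodes these are of order $I_s^2$, so Eq.~\eqref{eq:H} still holds to leading order in $I_s$.

\subsection{Full Nonlinear Model}

\subsubsection{Counting the data}

Harmonic line $s$ is produced by $(n-|s-n+1|+\theta_s)/2$ unordered pairs of tones, where $\theta_s=1$ for even $s$ and $\theta_s=0$ for odd $s$. Over $m$ consecutive lines, $\sum|s-n+1|\ge(m^2-1)/4$ and $\sum\theta_s\le(m+1)/2$. The number $D$ of data therefore obeys
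\begin{equation}\label{eq:count}
2D\le m\left(N+\tfrac12\right)-\tfrac54m^2+\tfrac34\le\frac{N^2+N+4}{5},
\end{equation}
where the last step maximizes over $m$. Hence
\[
10\,[K(N-2)-D]\ge(N-2)(10K-3-N)-10 .
\]
For $3\le N\le10K-4$, the two factors on the right are positive integers with sum $10K-5\ge15$. Their product is at least $14$, so $D<K(N-2)$.

A consistent system of $D$ complex polynomial equations in $KN$ unknowns has a solution set of dimension at least $KN-D>2K$. An equivalence class has dimension at most $2K$. This proves Theorem~\ref{th:main}(a).

\subsubsection{Independence of the data}

The next lemma shows that the count is attained. We will use it with $h=K$ and with $h=K+1$.

\begin{lemma}\label{lem:jac}
Let $h\ge2$, $n=6h-3$ and $S=\{4h-4,\dots,8h-5\}$. There are $D=h(10h-5)$ unordered pairs $\{i,j\}$ with $0\le i,j<n$ and $i+j\in S$, allowing $i=j$. For Eq.~\eqref{eq:B} with $h$ terms, the Jacobian of these $D$ data has rank $D$ at generic $(a,b)$.
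\end{lemma}

\begin{proof}
\textit{Step 1: four lines for each element.}
We share out the equations among the terms, in the spirit of Draisma's method~\cite{draisma}. Label the elements $k=0,\dots,h-1$ and put $c_k=2h-2+k$. The sets
\[
S_k=2c_k+\{0,\,1,\,2h,\,2h+1\}
\]
partition $S$. Omit the Jacobian columns for $a_k(c_k)$ and $a_k(c_k+1)$. Evaluate the rest at $b_k(s)=1$ for $s\in S_k$ and $b_k(s)=0$ otherwise. A row with $i+j=s\in S_k$ becomes
\[
a_k(j)\,\delta a_k(i)+a_k(i)\,\delta a_k(j)+\sum_l a_l(i)a_l(j)\,\delta b_l(s).
\]
The matrix is thus block diagonal, and block $k$ has $(n-2)+4h=10h-5$ columns. We show that each block is square, and that its determinant is a nonzero polynomial in the $a$'s. The product of these determinants is then nonzero.

Fix $k$ and set $a_k\equiv1$. Call the other arrays $r_1,\dots,r_{h-1}$. Use the shifted index $x=j-c_k$, which runs from $-U$ to $h+W$, where $U=2h-2+k$ and $W=3h-2-k$. The row for the pair $\{x,y\}$ is
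\begin{equation}\label{eq:row}
f(x)+f(y)+\beta_\sigma+\sum_{l=1}^{h-1}r_l(x)r_l(y)\,\beta_{l\sigma},\qquad \sigma=x+y .
\end{equation}
Here $f=\delta a_k$ with $f(0)=f(1)=0$, and the $\beta$'s are the variations of the $b$'s. The pairs with $\sigma=0,1,2h,2h+1$ are, respectively,
\begin{align*}
E_0(u)&=\{-u,\,u\}, &&0\le u\le U,\\
E_1(u)&=\{-u,\,u+1\}, &&0\le u\le U,\\
F_0(v)&=\{h-v,\,h+v\}, &&0\le v\le W,\\
F_1(v)&=\{h+1-v,\,h+v\}, &&1\le v\le W.
\end{align*}
There are $2U+2W+3=10h-5$ of them. The block is square, and $D=h(10h-5)$.

\textit{Step 2: a nonzero minor.}
For $1\le l\le h-1$ put $u_l=k+2l-1$ and $v_l=h-k+2l-1$, and reserve the four rows
\[
\mathcal R_l=\{E_0(u_l),\ E_1(u_l+1),\ F_0(v_l+1),\ F_1(v_l)\}.
\]
These rows exist, since $u_{h-1}+1=U$ and $v_{h-1}+1=W$. We claim that the $6h-1$ unreserved rows are nonsingular on the $6h-1$ columns $(f,\beta_\sigma)$. Suppose that $f(x)+f(y)+\beta_{x+y}=0$ on every unreserved pair.

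No $E$ row with $u\le k$ is reserved. The rows with $u=0$ give $\beta_0=\beta_1=0$. The others propagate $f=0$ along the path $0,1,-1,2,\dots,-k,k+1$.

No $F$ row with $v\le h-k$ is reserved. Subtract from $f$ the affine function that agrees with it at $h$ and $h+1$, which only changes the $\beta$'s. The same argument, along the path $h,h+1,h-1,\dots,2h-k,k$, shows that $f$ is affine on $[k,2h-k]$. Since $f(k)=f(k+1)=0$, it vanishes on that interval, and $\beta_{2h}=\beta_{2h+1}=0$.

Every remaining index is $-u$ with $u>k$, or $h+v$ with $v>h-k$. One of $E_0(u),E_1(u)$ is unreserved, and so is one of $F_0(v),F_1(v)$. Because $h\ge2$, this row joins the index to one strictly closer to $h/2$. Induction on the distance from $h/2$ gives $f\equiv0$, which proves the claim.

\textit{Step 3: no cancellation.}
Expand the block determinant along the columns $\beta_{l\sigma}$. Each term assigns distinct rows to these columns, with a row of sum $\sigma$ going to $\beta_{l\sigma}$. Its value, up to sign, is a monomial in the $r_l(x)$ times the complementary minor. Assigning $\mathcal R_l$ to the columns with label $l$ gives the nonzero minor of Step 2. We show that no other assignment gives the same monomial.

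For each $l$, the monomial records the eight indices in the four assigned pairs, with multiplicity. Write $u=u_l\ge1$ and $v=v_l\ge1$. For $\mathcal R_l$, these indices are those of the two sets
\[
\mathcal A=\{-u-1,\,-u,\,u,\,u+2\},\qquad
\mathcal A'=\{h-v-1,\,h-v+1,\,h+v,\,h+v+1\},
\]
each of which has four distinct members. We must show that the eight indices split in only one way into pairs with sums $0$, $1$, $2h$ and $2h+1$.

Suppose $v\le u$. Every index is at most $u+h+1<u+2h$. Hence $-u$ and $-u-1$ must lie in the pairs with sums $0$ and $1$, one in each. Their partners are either $u,u+2$ or $u+1,u+1$. The second choice is impossible, since $u+1$ is absent from $\mathcal A$ and occurs at most once in $\mathcal A'$. What remains is $\mathcal A'$, whose splitting is forced because $h-v\notin\mathcal A'$.

Suppose $v>u$. Every index is at least $-v$. Hence $h+v$ and $h+v+1$ must lie in the pairs with sums $2h$ and $2h+1$, one in each. Their partners are either $h-v+1,h-v-1$ or $h-v,h-v$. The second choice is impossible, since $h-v$ is absent from $\mathcal A'$ and occurs at most once in $\mathcal A$. What remains is $\mathcal A$, whose splitting is forced because $u+1\notin\mathcal A$.

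The monomial therefore has a nonzero coefficient in the block determinant.
\end{proof}

Step 2 has a consequence that we will use again. For any one $k$,
\begin{equation}\label{eq:rigid}
f(i)+f(j)+\beta(i+j)=0\ \text{ whenever } i+j\in S_k
\quad\Longrightarrow\quad f\text{ is affine}.
\end{equation}

To prove Theorem~\ref{th:main}(b), take $h=K$, so that $D=K(N-2)$. By Lemma~\ref{lem:jac}, the data map has dense image in $\mathbb C^D$. Each hyperplane $a_k(0)=0$ or $a_k(1)=0$ has dimension $KN-1$, and its generic orbits under Eq.~\eqref{eq:gauge} have dimension $2K$. Its image thus has dimension less than $D$, and generic data avoid it. Every solution can then be normalized to $a_k(0)=a_k(1)=1$. The normalized map $\mathbb C^D\to\mathbb C^D$ is polynomial with dense image, so its generic fiber is finite.

\subsubsection{Uniqueness}

To pass from finitely many solutions to one, we use two published results. Let $X\subset\mathbb P^{D-1}$ be an irreducible complex variety of dimension $d$ that lies in no hyperplane. Its $h$-secant variety is the closure of the union of the spans of $h$ points of $X$. Its Gauss map sends a smooth point to the tangent space there.

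\begin{enumerate}
\item[(i)] (Massarenti and Mella~\cite{mm}, Theorem 1.5.) Suppose that $(K+1)d+K\le D-1$, that the $(K+1)$-secant variety has dimension $(K+1)d+K$, and that the Gauss map is generically finite. Then a general point in the span of $K$ general points of $X$ lies on no other $(K-1)$-plane spanned by $K$ points of $X$.
\item[(ii)] (Trisecant lemma~\cite{cc}.) If $K-1+d<D-1$, the span of $K$ general points of $X$ contains no other point of $X$.
\end{enumerate}

Take $h=K+1$ in Lemma~\ref{lem:jac}. This gives the bands of Theorem~\ref{th:main}(c). Let $X$ be the closure in $\mathbb P^{D-1}$ of the one-element data $\xi(i,j)=a(i)a(j)b(i+j)$. Those with no zero entry form a smooth dense open subset. At such a point, the tangent space to the cone over $X$ is $\xi L$, where products are taken entry by entry and $L$ is the space of arrays
\[
f(i)+f(j)+\beta(i+j).
\]
By Eq.~\eqref{eq:rigid}, $\dim L=n+4h-2=10h-5$. Thus $d=10h-6$ and $(K+1)d+K=D-1$. By Lemma~\ref{lem:jac}, the $(K+1)$-secant variety is all of $\mathbb P^{D-1}$, so $X$ also lies in no hyperplane.

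It remains to check the Gauss map. If $\xi L=\xi'L$, then $\rho=\xi'/\xi$ satisfies $\rho L=L$. We show that $\rho$ is constant, so that the Gauss map is injective on the open subset.

The array $1_s$, equal to one on line $s$ and zero elsewhere, belongs to $L$. Hence $\rho1_s$ belongs to $L$, and it vanishes on some $S_k$ that does not contain $s$. By Eq.~\eqref{eq:rigid} its $f$ is affine, so $\rho$ is constant on line $s$. Write $\rho=\rho(s)$.

For any $f$ there are now $f'$ and $\beta'$ with $\rho(i+j)[f(i)+f(j)]=f'(i)+f'(j)+\beta'(i+j)$. Subtract the equation for $\{i,j+1\}$ from that for $\{i+1,j\}$. With $\nabla f(i)=f(i+1)-f(i)$, this gives
\[
\rho(i+j+1)\,[\nabla f(i)-\nabla f(j)]=\nabla f'(i)-\nabla f'(j).
\]
Sum this relation around a triple of distinct indices $i,j,p$. The right side cancels, and $\nabla f$ is arbitrary. Therefore
\[
\rho(i+j+1)=\rho(j+p+1)=\rho(p+i+1)
\]
whenever all three arguments lie in $S$. The triples $\{c-1,c,c+1\}$ with $2h-2\le c\le4h-4$ connect the lines $4h-4,\dots,8h-6$. The triple $\{4h-5,4h-4,4h-2\}$ connects the last line, $8h-5$. Hence $\rho$ is constant.

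Results (i) and (ii) now apply. For generic true arrays, the nonzero terms of any other solution lie in the span of the true terms. (If they span less than a $(K-1)$-plane, add points of $X$ before applying (i).) By (ii) they are multiples of the true terms. By linear independence they equal the true terms, after relabeling.

Finally, suppose that $a'(i)a'(j)b'(i+j)=a(i)a(j)b(i+j)\ne0$ on all the pairs, and put $r=a'/a$ and $t=b'/b$. Both $n-1$ and $n$ belong to $S$. The pairs $\{i,n-1-i\}$ and $\{i+1,n-1-i\}$ give $r(i+1)/r(i)=t(n-1)/t(n)$ for $0\le i\le n-2$. Thus $r(j)=\lambda z^j$ and $t(s)=\lambda^{-2}z^{-s}$. This proves Theorem~\ref{th:main}(c).

\subsubsection{Removing the tilt and widening the band}

Put $y_k(i)=a_k(i)b_k(8K+3-i)$. Suppose that a solution transformed by Eq.~\eqref{eq:gauge} also fits Eq.~\eqref{eq:C}, with some other values in place of the $e_k$. Absorbing all constant factors into numbers $e_k'$, we have
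\begin{equation}\label{eq:tilt}
\sum_k y_k(i)\left(e_k'z_k^{2i}-e_k\right)=0,\qquad 0\le i\le4K+3 .
\end{equation}
Condition on the true values $e_k\neq0$. By Lemma~\ref{lem:density}, the array $y$ still has a density.

If some $z_k^2\ne1$, its bracket cannot vanish at two consecutive values of $i$. Equation~\eqref{eq:tilt} then imposes at least $2K+2$ nontrivial linear conditions on $y$. They are independent because they involve disjoint variables. The parameters $(e',z)$ range over only $2K$ dimensions. The arrays $y$ that admit such a solution therefore lie in an algebraic set of codimension at least two, which has probability zero. This proves Theorem~\ref{th:main}(d).

To widen the band, suppose that $a_k(j)$ is known for $j<j_0$, and $b_k(s)$ for $4K\le s<j_0+K$. This holds initially with $j_0=6K+3$. The data $B(i,j_0)$, $0\le i<K$, are $K$ linear equations for the $a_k(j_0)$. The data $B(K+i,j_0-i)$, $0\le i<K$, are then $K$ linear equations for the $b_k(j_0+K)$. In each system the matrix entries are products of disjoint pairs of variables, so the matrix is invertible with probability one. The step can now be repeated with $j_0+1$.

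\subsubsection{Explicit inversion for odd elements}

We prove Theorem~\ref{th:cubic} by turning a quadratic identity into a linear system and then diagonalizing its solutions. This device comes from algebraic source separation~\cite{acma,foobi}. Define measured vectors $\mathbf x_j$ for $0\le j<n$ and $\mathbf y_j$ for $0\le j<n-1$, with components
\[
(\mathbf x_j)_p=H(p,j,p),\qquad (\mathbf y_j)_p=H(p+1,j,p),\qquad 0\le p<K .
\]
By Eq.~\eqref{eq:H},
\[
(\mathbf x_j)_p=\sum_k\Xi_{pk}\,a_k(j)^2,\qquad
(\mathbf y_j)_p=\sum_k\Theta_{pk}\,a_k(j)a_k(j+1),
\]
where $\Xi_{pk}=\kappa_k|a_k(p)|^2$ and $\Theta_{pk}=\kappa_ka_k(p+1)a_k^*(p)$. The ratios $\Xi_{pk}/\kappa_k$ can take any positive values, and the ratios $\Theta_{pk}/\kappa_k$ any nonzero values. Each matrix is therefore invertible with probability one.

Now solve the homogeneous linear equations
\begin{equation}\label{eq:null}
\mathbf x_j^{\mathsf T}P\,\mathbf x_{j+1}=\mathbf y_j^{\mathsf T}R\,\mathbf y_j,\qquad 0\le j<n-1,
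\end{equation}
for a matrix $P$ and a symmetric matrix $R$. Put $P'=\Xi^{\mathsf T}P\,\Xi$ and $R'=\Theta^{\mathsf T}R\,\Theta$. The equations say that the polynomial
\[
\sum_{k,l}\left(P'_{kl}\,u_k^2v_l^2-R'_{kl}\,u_kv_ku_lv_l\right)
\]
vanishes at each point $u_k=a_k(j)$, $v_k=a_k(j+1)$. It involves $K^2+K(K-1)/2=K(3K-1)/2$ distinct monomials. The even values of $j$ supply at least that many points with disjoint generic coordinates, so the polynomial vanishes identically. Comparing coefficients gives $P'=R'=\Lambda$ with $\Lambda$ diagonal. Conversely, every diagonal $\Lambda$ gives a solution.

Choose two generic solutions $(P_1,R_1)$ and $(P_2,R_2)$. Then
\[
P_1^{-1}P_2=\Xi\,\Lambda_1^{-1}\Lambda_2\,\Xi^{-1},\qquad
R_1^{-1}R_2=\Theta\,\Lambda_1^{-1}\Lambda_2\,\Theta^{-1}.
\]
The eigenvalues are distinct and common to the two matrices. The eigenvectors therefore give the columns of $\Xi$ and $\Theta$, up to scale and in matching order. Applying the inverses of the eigenvector matrices to the data gives
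\[
\xi_k(j)=\alpha_k\,a_k(j)^2,\qquad \eta_k(j)=\alpha_k'\,a_k(j)a_k(j+1),
\]
with unknown nonzero constants $\alpha_k,\alpha'_k$. Hence
\begin{equation}
\frac{a_k(j+1)}{a_k(j)}=\pm\frac{\eta_k(j)}{\xi_k(j)}\,\frac{\sqrt{\xi_k(0)\,\xi_k(1)}}{\eta_k(0)},
\end{equation}
with a sign independent of $j$. This proves Theorem~\ref{th:cubic}.

\subsubsection{The time-reversed step}

Equations~\eqref{eq:ghat} and \eqref{eq:env} give
\[
\mu_kA_k(t+\tau_k)=\sum_s\hat g_k(s)\,w_s\,e^{\ii s\Delta t}.
\]
Theorem~\ref{th:link}(a) follows from the Cauchy--Schwarz inequality. For part (b), take the discrete Fourier transform of Eq.~\eqref{eq:link} in $q$. For each residue $r$ modulo $Q$ this gives
\begin{equation}
\sum_{s\equiv r}\hat g_k(s)\,w_s=\frac1Q\sum_{q=0}^{Q-1}d_{kq}\,e^{-2\pi\ii rq/Q},\qquad k=1,\dots,K .
\end{equation}
Each of these is a $K\times K$ linear system with known coefficients. By Lemma~\ref{lem:density}, each is invertible with probability one. Any collection of samples depends linearly on the $KQ$ amplitudes $w_s$, so at most $KQ$ of them can be prescribed freely. This completes the proof.

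\section{Discussion}

The elements are distinguished only by how they couple to the enclosure. They need not have different nonlinearities, as in Ref.~\cite{roman}, or change state, as in Refs.~\cite{sol,shaibe}. Their number is not limited by the number of antennas, as it is in Refs.~\cite{prada,barbieri,faia}. It is set by the available spectrum: $N$ frequencies separate $N/10+O(1)$ elements through Eq.~\eqref{eq:B}. The upper bound concerns these data on two contiguous bands, and does not restrict schemes that use higher-order products. For a sense of scale, a tone spacing of $100$~kHz is the inverse of the $10~\mu$s sona length in Ref.~\cite{source}. At this spacing, thirty elements require $183$ pump tones spanning about $18$~MHz, close to the inverse duration of the $50$~ns pulses used there.

The theorems assume exact response coefficients. In the setting of Theorem~\ref{th:main}(c), Lemma~\ref{lem:jac} shows that the Jacobian has full column rank once the freedom \eqref{eq:gauge} is fixed. Sufficiently small errors in the data thus cause proportionally small errors in the nearby least-squares solution. We have not bounded the constant of proportionality, or the drive power needed in Theorem~\ref{th:link}(b). The normalized second-harmonic equations can be solved by elimination, but we have no polynomial-time algorithm for them. Theorem~\ref{th:cubic} gives one for odd elements, at the cost of order $K^2$ tones.

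The probability-one qualification is necessary. Two elements with the same $g_k$, as may occur in a symmetric enclosure, cannot be separated from one port. Special families, including the star graphs of Ref.~\cite{source}, would need their own analysis. The exclusivity in Eq.~\eqref{eq:link} holds among the $K$ elements, at their sampling instants, in the periodic steady state. Changing the message requires time for the enclosure to ring down, and we make no claim of secrecy against other receivers. An experiment with a few antiparallel diode pairs would be the most direct test, since three elements need only $24$ tones and the explicit inversion.

\section{Conclusions}

We have shown that one port can recover the individual sonas of any number of identical passive nonlinear elements in a generic lossy enclosure. For second-harmonic data, the least number of frequencies that leaves finitely many inequivalent solutions is exactly $10K-3$. Ten more make the solution unique, and one further frequency fixes each sona up to a constant factor and a half-period shift. For odd elements the recovery is explicit. The separated sonas give optimal reconstruction on any chosen element, and $K$ simultaneous links whose total symbol rate equals the bandwidth.

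\end{document}
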